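# A short proof of the quiver criterion for cotorsion triplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Pérez and Zhu proved that two complete hereditary cotorsion pairs $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ satisfy $\mathcal H=\mathcal G$ if and only if the induced classes $\Phi(\mathcal F)$ and $\Psi(\mathcal L)$ of quiver representations form a balanced pair. We prove this from the definitions, using only basic properties of Yoneda Ext. The proof shows that each of the two axioms of balance is equivalent to one inclusion between $\mathcal G$ and $\mathcal H$. It works in any abelian category in which the statement makes sense.

## 1. The theorem

Let $\mathcal C$ be an abelian category, for example the category $\operatorname{Mod}R$ of modules over a ring. A *cotorsion pair* $(\mathcal F,\mathcal H)$ consists of two classes, each the $\operatorname{Ext}^1$-orthogonal of the other. It is *hereditary* if $\operatorname{Ext}^n(\mathcal F,\mathcal H)=0$ for all $n\ge1$. It is *complete* if every object $C$ has exact sequences
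$$0\to H\to F\to C\to0,\qquad 0\to C\to H'\to F'\to0$$
with $F,F'\in\mathcal F$ and $H,H'\in\mathcal H$.

A pair $(\mathcal A,\mathcal Y)$ of additive subcategories of an abelian category is *balanced* [C] if the following two axioms hold. In both, the complex must become exact under $\operatorname{Hom}(A,-)$ for all $A\in\mathcal A$ and under $\operatorname{Hom}(-,Y)$ for all $Y\in\mathcal Y$.

* **(BP1)** Every object $X$ has such a complex $\cdots\to A_1\to A_0\to X\to0$ with all $A_n\in\mathcal A$.
* **(BP2)** Every object $X$ has such a complex $0\to X\to Y^0\to Y^1\to\cdots$ with all $Y^n\in\mathcal Y$.

The usual definition also asks that $\mathcal A$ be precovering and $\mathcal Y$ preenveloping. This is automatic, since $A_0\to X$ is a precover and $X\to Y^0$ is a preenvelope.

A quiver $Q$ is *left rooted* if it has no infinite path $\cdots\to\bullet\to\bullet$, and *right rooted* if it has no infinite path $\bullet\to\bullet\to\cdots$. Write $\operatorname{Rep}(\mathcal C)$ for the category of representations of $Q$ in $\mathcal C$. For a representation $X$ and a vertex $j$, the arrows give maps
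$$\varphi_j\colon\bigoplus_{a\colon i\to j}X_i\longrightarrow X_j,\qquad \psi_j\colon X_j\longrightarrow\prod_{a\colon j\to l}X_l .$$
Our only assumption on $\mathcal C$ is that coproducts and products over these respective index sets exist. For a class $\mathcal X\subseteq\mathcal C$, put
$$\begin{aligned}
\operatorname{Rep}(\mathcal X)&=\{X : X_j\in\mathcal X\text{ for all }j\},\\
\Phi(\mathcal X)&=\{X\in\operatorname{Rep}(\mathcal X):\text{every }\varphi_j\text{ is monic with cokernel in }\mathcal X\},\\
\Psi(\mathcal X)&=\{X\in\operatorname{Rep}(\mathcal X):\text{every }\psi_j\text{ is epic with kernel in }\mathcal X\}.
\end{aligned}$$

**Theorem.** *Let $(\mathcal F,\mathcal H)$ and $(\mathcal G,\mathcal L)$ be complete hereditary cotorsion pairs in $\mathcal C$. Let $Q$ be a left and right rooted quiver with at least one arrow. Then, for the pair $(\Phi(\mathcal F),\Psi(\mathcal L))$,*
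$$\text{(BP1)}\iff\mathcal H\subseteq\mathcal G,\qquad\qquad \text{(BP2)}\iff\mathcal G\subseteq\mathcal H .$$
*In particular, the following are equivalent:*

* *(a) $\mathcal H=\mathcal G$;*
* *(b) $(\Phi(\mathcal F),\Psi(\mathcal L))$ is balanced for every such quiver;*
* *(c) $(\Phi(\mathcal F),\Psi(\mathcal L))$ is balanced for some such quiver.*

### Previous work

For $\mathcal C=\operatorname{Mod}R$, the equivalence of (a), (b) and (c) is the main theorem of Estrada, Pérez and Zhu [EPZ, Corollary 6.5].

Their proof of (a)⇒(b) first lifts both pairs to complete hereditary cotorsion pairs of representations, by theorems of Holm–Jørgensen [HJ] and Eshraghi–Hafezi–Hosseini–Salarian [EHHS]. It then applies the theorem that complete hereditary cotorsion triplets give balanced pairs, due to Enochs–Jenda–Torrecillas–Xu and Chen [C, Proposition 2.6].

Their proof of (c)⇒(a) uses the adjoints of the evaluation and stalk functors, the associated Ext isomorphisms, and a snake lemma computation. It also uses Chen's characterization of balance [C, Proposition 2.2], which rests on a relative horseshoe lemma.

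The completeness step was extended to abelian categories with suitable exact coproducts and products by Odabaşı [O] and by Di, Li, Liang and Xu [DLLX], using transfinite towers of representations. The recent analogue for finite directed cleft extensions [RWZ, Theorem C] also lifts the cotorsion pairs and then applies the known criteria for balance. I know of no earlier proof that avoids this route.

### What is new

We compare both sides of the theorem with a single lifting property, condition (2) of the Proposition below. This takes four short implications and one lemma, which is proved in full.

We never need to show that the induced classes form cotorsion pairs. We use no projective or injective representations, adjoint functors, towers of representations, horseshoe lemma, or general theorem about balanced pairs.

The one-sided equivalences also appear to be new, as does the absence of any hypothesis on projectives, injectives or exactness of (co)products. Section 5 credits the ideas that we keep from earlier work.

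### Standard facts

The long exact Ext sequence gives the following facts, which we use freely along with their duals.

* Maps from $A$ lift along an epimorphism $e$ if $\operatorname{Ext}^1(A,\ker e)=0$. Maps into $Y$ extend along a monomorphism $u$ if $\operatorname{Ext}^1(\operatorname{coker}u,Y)=0$.
* Both classes of a cotorsion pair are closed under extensions.
* The left class of a hereditary pair is closed under kernels of epimorphisms between its objects.
* The left class of a cotorsion pair is closed under existing coproducts. Indeed, an extension of a coproduct splits as soon as each coproduct injection lifts.

## 2. One lemma on representations

From now on the two pairs are as in the Theorem, and $Q$ is left and right rooted.

**Lemma.**

1. *$\operatorname{Ext}^1(A,K)=0$ for all $A\in\Phi(\mathcal F)$ and $K\in\operatorname{Rep}(\mathcal H)$.*
2. *Every representation $X$ admits an epimorphism $\pi\colon A\to X$ with $A\in\Phi(\mathcal F)$ and $\ker\pi\in\operatorname{Rep}(\mathcal H)$.*

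*Proof.* Left rootedness says that the relation "there is an arrow $i\to j$" is well founded. So we may construct data at a vertex $j$ by recursion, assuming it is given at the source of every arrow into $j$.

(1) An extension $0\to K\to E\to A\to0$ splits at each vertex. So we may write
$$E_j=K_j\oplus A_j,\qquad E_a=\begin{pmatrix}K_a&\theta_a\\0&A_a\end{pmatrix}.$$
Maps $h_j\colon A_j\to K_j$ define a section $\binom{h_j}{1}$ of $E\to A$ precisely when
$$h_jA_a=K_ah_i+\theta_a\qquad\text{for every arrow }a\colon i\to j .$$
Given the $h_i$, these equations prescribe the composite $h_j\varphi_j$. Such an $h_j$ exists because $\varphi_j$ is monic with cokernel in $\mathcal F$, and $K_j\in\mathcal H$.

(2) Suppose $A_i\in\mathcal F$ and $\pi_i\colon A_i\to X_i$ are given for all arrows $a\colon i\to j$. Put $S=\bigoplus_{a\colon i\to j}A_i\in\mathcal F$. By completeness, choose

* an epimorphism $p\colon F\to X_j$ with $F\in\mathcal F$ and $\ker p\in\mathcal H$;
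* a monomorphism $u\colon S\to H$ with $H\in\mathcal H$ and $\operatorname{coker}u\in\mathcal F$.

Lift $(X_a\pi_i)_a\colon S\to X_j$ along $p$ to a map $g\colon S\to F$, and set
$$A_j=F\oplus H,\qquad\varphi_j=\tbinom gu,\qquad\pi_j=(p,0).$$
The components of $\varphi_j$ define the maps $A_a$, and $\pi_jA_a=X_a\pi_i$. The map $\pi_j$ is epic with kernel $\ker p\oplus H\in\mathcal H$. Since $u$ is monic, $\varphi_j$ is monic and there is an exact sequence
$$0\to F\to\operatorname{coker}\varphi_j\to\operatorname{coker}u\to0.$$
Hence $\operatorname{coker}\varphi_j\in\mathcal F$. As $S\in\mathcal F$, also $A_j\in\mathcal F$. ∎

**Duality.** Passing to $\mathcal C^{\mathrm{op}}$ and $Q^{\mathrm{op}}$ preserves all our hypotheses. It interchanges
$$\mathcal F\leftrightarrow\mathcal L,\qquad\mathcal H\leftrightarrow\mathcal G,\qquad\Phi\leftrightarrow\Psi,\qquad\text{(BP1)}\leftrightarrow\text{(BP2)}.$$
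So the Lemma also gives
$$\operatorname{Ext}^1(M,Y)=0\qquad\text{for all }M\in\operatorname{Rep}(\mathcal G),\ Y\in\Psi(\mathcal L),\tag{$*$}$$
and, for every $X$, an exact sequence
$$0\to X\to Y\to Z\to0\qquad\text{with }Y\in\Psi(\mathcal L),\ Z\in\operatorname{Rep}(\mathcal G).\tag{$**$}$$

## 3. Proof of the theorem

By duality it suffices to prove that (BP2) is equivalent to $\mathcal G\subseteq\mathcal H$. This is contained in the next statement.

**Proposition.** *If $Q$ has an arrow, the following are equivalent.*

1. *$\mathcal G\subseteq\mathcal H$.*
2. *Every morphism $f\colon A\to M$ with $A\in\Phi(\mathcal F)$ and $M\in\operatorname{Rep}(\mathcal G)$ lifts along every epimorphism $E\to M$ of representations.*
3. *The pair $(\Phi(\mathcal F),\Psi(\mathcal L))$ satisfies (BP2).*

*Proof.* **(1)⇒(2).** At each vertex choose an epimorphism $G_j\to E_j$ with $G_j\in\mathcal G$ and kernel in $\mathcal L$. For each arrow $a\colon i\to j$, lift the composite $G_i\to E_i\to E_j$ to a map $G_a\colon G_i\to G_j$. This gives an epimorphism of representations $G\to E$ with $G\in\operatorname{Rep}(\mathcal G)$.

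By heredity, the kernel of $G\to M$ lies in $\operatorname{Rep}(\mathcal G)\subseteq\operatorname{Rep}(\mathcal H)$. By part (1) of the Lemma, $f$ lifts to $G$, and hence to $E$.

**(2)⇒(1).** We show that every extension
$$0\to G\xrightarrow{\ \iota\ }D\to F\to0$$
in $\mathcal C$ with $G\in\mathcal G$ and $F\in\mathcal F$ splits. Choose an epimorphism $q\colon P\to D$ with $P\in\mathcal F$. Let $u\colon K\to P$ be the kernel of $P\to F$, and let $f\colon K\to G$ be the restriction of $q$. By heredity, $K\in\mathcal F$. It suffices to find $r\colon P\to G$ with $ru=f$, because $q-\iota r$ then kills $K$ and induces a section $F\to D$.

Walking backwards from any arrow, we reach an arrow $\alpha\colon k\to l$ such that no arrow ends at $k$. Define a representation $A$ recursively by
$$A_k=K,\qquad A_l=P\oplus\bigoplus_{\substack{a\colon i\to l\\ a\ne\alpha}}A_i,\qquad A_j=\bigoplus_{a\colon i\to j}A_i\quad(j\ne k,l).$$
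Here $\alpha$ acts by $u$ into the summand $P$, and every other arrow acts by its coproduct injection. Then $\varphi_k$ is $0\to K$, the map $\varphi_l$ is $u\oplus1$, and every other $\varphi_j$ is an identity. Their cokernels are $K$, $F$ and $0$, and all $A_j$ lie in $\mathcal F$ by induction. So $A\in\Phi(\mathcal F)$.

Let $E$ be the representation $G\xrightarrow{1}G$ on the arrow $\alpha$, with all other objects and maps zero. Let $M\in\operatorname{Rep}(\mathcal G)$ be its quotient consisting of $G$ at $k$ alone. Since no arrow ends at $k$, the map $f$ defines a morphism $A\to M$. By (2) it lifts to $h\colon A\to E$. Then
$$h_lA_\alpha=E_\alpha h_k=f,$$
so $r=h_l|_P$ satisfies $ru=f$.

**(2)⇒(3).** The sequence $(**)$ stays exact under $\operatorname{Hom}(-,\Psi(\mathcal L))$ by $(*)$, and under $\operatorname{Hom}(\Phi(\mathcal F),-)$ by (2). Repeat with $Z$ in place of $X$, and splice the resulting sequences.

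**(3)⇒(2).** Let $\xi\in\operatorname{Ext}^1(M,N)$ be the class of $0\to N\to E\to M\to0$. Take a complex
$$0\to N\xrightarrow{\ \eta\ }Y^0\to Y^1\to\cdots$$
as in (BP2). This complex is exact. Indeed, by part (2) of the Lemma, each of its cycle objects is a quotient of an object of $\Phi(\mathcal F)$, and by (BP2) the quotient map factors through the preceding term.

Put $Z=\ker(Y^1\to Y^2)$. Then $0\to N\to Y^0\to Z\to0$ is exact, and $\operatorname{Hom}(A,Y^0)\to\operatorname{Hom}(A,Z)$ is onto. Therefore
$$\eta_*\colon\operatorname{Ext}^1(A,N)\to\operatorname{Ext}^1(A,Y^0)$$
is injective. But $\eta_*f^*\xi=f^*\eta_*\xi=0$, because $\operatorname{Ext}^1(M,Y^0)=0$ by $(*)$. Hence $f^*\xi=0$, which says that $f$ lifts to $E$. ∎

This completes the proof of the Theorem.

## 4. Two complements

The argument for (1)⇒(2) also proves the second theorem announced in the introduction of [EPZ].

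**Corollary** ([EPZ, Theorem 4.4]). *An abelian category $\mathcal C$ has enough projectives and injectives if and only if it has complete hereditary cotorsion pairs of the form $(\mathcal F,\mathcal G)$ and $(\mathcal G,\mathcal L)$.*

*Proof.* For "only if", take $(\operatorname{Proj},\mathcal C)$ and $(\mathcal C,\operatorname{Inj})$.

Conversely, every object is a quotient of some $G\in\mathcal G$. In turn, $G$ is a quotient of some $W\in\mathcal F$ with kernel in $\mathcal G$, so that $W\in\mathcal F\cap\mathcal G$. Given an epimorphism $E\to W$, choose an epimorphism $G'\to E$ with $G'\in\mathcal G$. The composite $G'\to W$ has kernel in $\mathcal G$ by heredity, so it splits. Hence $E\to W$ splits, and $W$ is projective. The argument for injectives is dual. ∎

**Example.** One half of the Theorem can hold without the other. Let $R$ be a ring that is not semisimple, and take both pairs to be $(\operatorname{Proj}R,\operatorname{Mod}R)$. Then $\mathcal G\subsetneq\mathcal H$, so (BP2) holds and (BP1) fails.

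## 5. Sources of the ideas

The statement of the Lemma is known, up to the hypotheses on $\mathcal C$. See [HJ] for part (1) and [EHHS, O, DLLX] for part (2). The object $F\oplus H$ appears at the successor steps of the tower in [DLLX]. Building maps and objects one vertex at a time is the standard method for diagrams over direct categories [H, §5.1].

The implication (1)⇒(2) adapts the argument of [C, Proposition 2.6]. It replaces a projective object by a vertexwise cover, of the kind used in [O].

The representation $A$ in (2)⇒(1) is a variant of the test object in [EPZ, Proposition 6.4]. It is defined here so that membership in $\Phi(\mathcal F)$ can be read off directly. Condition (2) extends from objects to morphisms the observation in [EPZ, §3] that balance forces objects lying in both left classes to be projective.
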